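# SHORTEST CONFIDENCE INTERVALS FOR THE MEAN OF A MARKED POINT PROCESS

Claude

*Autonomous unpublished manuscript*

Confidence intervals for the mean of a heavy-tailed or strongly dependent random field are usually built around the sample mean and justified by a limit theorem for partial sums. We determine how short an interval can be when nothing is known except that such a theorem holds, with an ergodic limit. The optimal normalized radius is that of the best equivariant estimator in the limit experiment. One subsampling procedure approaches it for all limits simultaneously, with no mixing condition and no knowledge of the rate. The sample mean is optimal at all levels and on all regions only when the limit is Gaussian white noise. For the stable marked point processes of McElroy and Politis [*Ann. Statist.* **35** (2007) 393–419], the usual interval can be shortened by any constant factor, but its order cannot be improved throughout the domain of attraction. The gain is also unbounded for fractional stable and non-Gaussian Hermite limits.

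**1. Introduction.** Suppose that a stationary random field is recorded at scattered sites and that a confidence interval for its mean $\mu$ is required. Karr [8] treated Poisson sites and finite variance. McElroy and Politis [10] treated the field

$$X(t)=\mu+\int_{\mathbb R^d}\psi(x+t)\,\mathbb M(dx),\tag{1}$$

where $\mathbb M$ is an $\alpha$-stable random measure. By subsampling a self-normalized mean under a mixing condition, they obtained an interval that requires no knowledge of $\alpha$, $\psi$ or the sampling intensity. Intervals of the same kind exist for independent data [17], for long memory series [2, 6] and for sequential sampling [4]. This theory concerns coverage. It does not say how short a valid interval could be.

The known improvements on the sample mean use much more than a limit theorem. Peng [14] fits a Pareto tail to independent data, under a condition stronger than regular variation. Adenstedt [1] and Dahlhaus [5] use the form of the spectral density. The closest work in outlook is that of Müller [12]. He showed that if a test must be valid for all data with a given weak limit, then the best test in the limit problem cannot be improved. There the limit model is supplied by the statistician. In the present problem the tail index, the memory, the rate and even the type of the limit are unknown.

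We solve the efficiency problem in this generality. Section 2 attaches a number $w_p$, the Pitman radius, to each ergodic self-similar limit. It also shows that the sample mean attains $w_p$ at all levels and on all regions only for Gaussian white noise. This extends the characterization of Kagan, Linnik and Rao [7] from independent samples to dependent limit fields with only a first moment.

The main result occupies the next two sections. In Section 3 we show that no valid interval improves on $w_p$ over a domain of attraction, even if the limit and the rate are known. In Section 4 we construct subsampling intervals that are valid on every such domain and come arbitrarily close to $w_p$ on each of them. Ignorance of the limit therefore costs nothing in the optimal constant.

Section 5 shows that $w_p=0$ for model (1) and for the classical non-Gaussian long memory limits. For (1) it also shows that this infimum is not attained. Proofs are collected in Appendix A.

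**2. Limit fields.** A *figure* is a nonempty finite union of boxes $\prod_i[a_i,b_i)$ with rational endpoints. We write $|A|$ for volume and $B=[0,1)^d$. The *prototype region* $K$ is any finite union of cubes $z+B$, $z\in\mathbb Z^d$. For an integer $J\ge1$, let $\mathcal C_J$ be the set of cubes $(z+B)/J$ contained in $K$.

DEFINITION 1. A family $Y=\{Y(A)\}$ indexed by figures is a *limit field* with index $\gamma\in(0,d)$ if:

(i) $A\mapsto|A|Y(A)$ is finitely additive, and on boxes $Y$ is continuous in probability as a function of the corners;

(ii) $Y$ is stationary and ergodic under shifts by $\mathbb Z^d$;

(iii) $\{Y(nA)\}\overset{\mathcal L}{=}\{n^{-\gamma}Y(A)\}$ for each integer $n\geq1$;

(iv) $\mathbb E|Y(B)|<\infty$ and $\mathbb P[Y(B)=Y(B+e_1)]=0$, where $e_1=(1,0,\dots,0)$.

The variable $Y(A)$ represents the limiting error of the sample mean over $A$. If $|A|Y(A)$ is a centered, independently scattered Gaussian or stable measure with Lebesgue control measure, we call $Y$ Gaussian or stable *white noise*.

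In dimension one, a self-similar process $Z$ with stationary increments and Hurst index $H$ gives $Y([s,t))=(Z(t)-Z(s))/(t-s)$ and $\gamma=1-H$. Fractional Brownian motion, the Hermite processes and linear fractional stable motion with $\alpha>1$ all give limit fields.

In the limit experiment, one observes $\theta+Y(A)$ for all figures $A\subset K$ and estimates $\theta$. Let $\mathcal F_K$ be the $\sigma$-field generated by the *contrasts* $Y(A)-Y(K)$, $A\subset K$. The error of a translation-equivariant estimator has the form
$$T=Y(K)+V,\qquad V\text{ is }\mathcal F_K\text{-measurable}.$$
We call such a $T$ an *equivariant error*. Optimization over this class goes back to Pitman [15].

DEFINITION 2. Let $Q(x)=\sup_T\mathbb P[|T|\le x]$, with the supremum over equivariant errors. For $0<p<1$, the *Pitman radius* and the radius of the sample mean are
$$w_p=\inf\{x\ge0:Q(x)>1-p\},\qquad v_p=\inf\{x\ge0:\mathbb P[|Y(K)|\le x]>1-p\}.$$

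Both depend on $Y$ and $K$, and $w_p\le v_p$.

THEOREM 1. *A limit field satisfies $w_p=v_p$ for every $p$ and every prototype region if and only if it is Gaussian white noise.*

REMARK 1. If $Y$ is Gaussian, the best $T$ is $Y(K)-\mathbb E[Y(K)|\mathcal F_K]$, because this variable is centered normal and independent of $\mathcal F_K$. For fractional Brownian motion on $K=[0,1)$, its variance is known [1, 13] and gives
$$\frac{w_p^2}{v_p^2}=\frac{2H\,\Gamma(H+1/2)\,\Gamma(3-2H)}{\Gamma(3/2-H)}.$$

**3. Marked point processes.** Let $\{(t_i,X(t_i))\}$ be a locally finite marked point process whose law is invariant under $\mathbb Z^d$. The sites may form a lattice or a Poisson process, and they need not be independent of the marks. Write $\bar X(A)$ for the mean of the marks at sites in $A$, with $\bar X(A)=0$ if there are none. The sample consists of the points in $nK$.

DEFINITION 3. The process belongs to the *domain of attraction* $\mathcal D(Y)$, with mean $\mu$ and rate $\tau_n$, if $\tau_n$ is regularly varying with index $\gamma$ and

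$$\{\tau_n(\bar X(nA)-\mu)\}\overset{\mathcal L}{\Longrightarrow}\{Y(A)\}\tag{2}$$

in the sense of finite-dimensional distributions.

The lower bound comes from the process with sites $z\in\mathbb Z^d$ and marks $\mu+Y(z+B)$. Denote its law by $\mathbb P_\mu$. Estimators may be randomized and may depend on the law of $Y$.

THEOREM 2. *This process belongs to $\mathcal D(Y)$ with $\tau_n=n^\gamma$. For any estimators $\hat\mu_n$ and any $x\geq0$,*

$$\limsup_{n\to\infty}\int_0^1\mathbb P_\mu[\tau_n|\hat\mu_n-\mu|\le x]\,d\mu\le Q(x).\tag{3}$$

*If the intervals $\hat\mu_n\pm R_n$ have asymptotic coverage at least $1-p$ under each $\mathbb P_\mu$, then*

$$\liminf_{n\to\infty}\int_0^1\mathbb P_\mu[\tau_nR_n>x]\,d\mu\ge1-p-Q(x).\tag{4}$$

*The right side is positive whenever $x<w_p$ and $p$ is a continuity point of $p\mapsto w_p$.*

Since $w_p$ is monotone in $p$, the last condition excludes at most countably many levels.

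**4. Subsampling.** We divide the region into cells, form many estimators from the cell means, and let subsampling choose among them. Background on subsampling is in [16]. The idea of selecting an estimator by its resampled risk appears in [9].

4.1. *Construction of the interval.* For $y\in\mathbb R^{\mathcal C_J}$, let $\bar y$ be the average of the coordinates and $s(y)$ their mean absolute deviation from $\bar y$. For a polynomial $g$ on $\mathbb R^{\mathcal C_J}$ with rational coefficients, put

$$t_{J,g}(y)=\bar y+s(y)\,g\!\left(\frac{y-\bar y}{s(y)}\right),\tag{5}$$

with $t_{J,g}(y)=\bar y$ when $s(y)=0$. The argument of $g$ stays in a compact set, so $t_{J,g}$ is continuous. Also $t_{J,g}(ay+c)=a\,t_{J,g}(y)+c$ for $a>0$ and real $c$.

Enumerate all these functions, over all $J$ and $g$, as $t_1,t_2,\dots$. If $y=\{y(A)\}$ is indexed by figures, let $t_k[y]$ denote $t_k$ applied to the cells of its mesh, and let $s_J[y]=s((y(A))_{A\in\mathcal C_J})$.

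Fix an integer $q\ge2$, and integers $b=b_n$ with $b\to\infty$ and $b/n\to0$. The full sample and the subsamples give the families
$$y_n(A)=\bar X(nA),\qquad y_{n,z}(A)=\bar X(b(z+A)),\qquad A\subset K.$$
Here $z$ ranges over $\Lambda_n=\{z\in\mathbb Z^d:b(z+K)\subset nK\}$. Let $L_{n,k}$ be the empirical distribution of the roots
$$\frac{|t_k[y_{n,z}]-\bar X(nK)|}{s_q[y_{n,z}]},\qquad z\in\Lambda_n,$$
where a zero denominator gives the value $\infty$. For a distribution $F$ on $[0,\infty]$, define the smoothed quantile
$$\rho(F)=\frac qp\int_{1-p}^{1-p+p/q}F^{-1}(u)\,du.$$

Let $U$ be uniform on $[1,2]$ and independent of the data. Its only purpose is to break ties. Set

$$\hat c=\min_{k\ge1}\{\rho(L_{n,k})+Ukq^{-d}\},\tag{6}$$

and let $\hat k$ be the least minimizer. The interval is

$$I_{n,q}=t_{\hat k}[y_n]\pm R_{n,q},\qquad R_{n,q}=\hat c\,s_q[y_n].\tag{7}$$

If $\hat c=\infty$, put $R_{n,q}=\infty$. The construction does not involve $Y$, $\gamma$ or $\tau_n$.

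4.2. *Coverage and length.*

THEOREM 3. *For every limit field $Y$ and every process in $\mathcal D(Y)$:*

(i) *for each $q\ge2$, $\ \liminf_{n}\mathbb P[\mu\in I_{n,q}]\ge1-p$;*

(ii) *for each $x>w_p$,*

$$\lim_{q\to\infty}\limsup_{n\to\infty}\mathbb P[\tau_nR_{n,q}>x]=0.\tag{8}$$

REMARK 2. At continuity points of $p\mapsto w_p$, no family of valid intervals satisfies (8) throughout $\mathcal D(Y)$ for any $x<w_p$. This follows from (4), Fatou's lemma and dominated convergence. Thus $w_p$ is the exact optimal constant. Theorem 4 will show that the double limit in (8) cannot, in general, be replaced by a single one.

REMARK 3. If the vectors $(Y(A))_{A\in\mathcal C_J}$ have densities, then every limiting root $|t_k[Y]|/s_q[Y]$ has a continuous law. One may then replace $\hat c$ by the smaller number $L_{n,\hat k}^{-1}(1-p)$. The proof shows that $\hat k$ stabilizes and that $L_{n,\hat k}$ is consistent, so the coverage then tends to exactly $1-p$.

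REMARK 4. As in [10], the asymptotics hold for each fixed process, and no uniformity is claimed. The full list (5) is meant to establish what is attainable. Any finite sublist, or any other list of continuous location- and scale-equivariant functions, also satisfies (i), by the same proof.

**5. Applications.**

5.1. *Stable marked point processes.* Fix $1<\alpha<2$ and a nonzero $\psi\in L^1\cap L^\alpha$. Let the sites form a Poisson process $\mathbb N$ of intensity $r$, independent of the field. Consider the stable Lévy measure
$$\nu(dv)=(c_+1_{\{v>0\}}+c_-1_{\{v<0\}})|v|^{-1-\alpha}\,dv,\qquad c_\pm\ge0,\quad c_++c_->0.$$
Let $\mathcal H$ be the set of measurable $h:\mathbb R\to[0,1]$ that tend to zero at infinity. For $h\in\mathcal H$, let $\mathbb M_h$ be the centered, pure jump, independently scattered random measure with jump intensity $dx\,(1+h(v))\nu(dv)$. We study (1) with $\mathbb M=\mathbb M_h$. The case $h=0$ is the model of [10]. The other choices of $h$ have the same tails to first order.

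THEOREM 4. *Let $\tau_n=n^{d(1-1/\alpha)}$.*

(i) *For every $(\mu,h)$, the marked point process belongs to $\mathcal D(Y)$ with rate $\tau_n$. Here $Y$ is a stable white noise that does not depend on $(\mu,h)$.*

(ii) *For this $Y$, $w_p=0$ for all $p$ and $K$. Hence, for every $\delta>0$ and all large $q$, the valid intervals (7) satisfy $\limsup_n\mathbb P[\tau_nR_{n,q}>\delta]<\delta$.*

(iii) *Suppose that $\psi$ has bounded support and $\int\psi\ne0$. Then no estimator satisfies $\tau_n(\hat\mu_n-\mu)\overset P\to0$ for all $(\mu,h)$. If $p<1/2$, no sequence of intervals has both asymptotic coverage at least $1-p$ and radius $o_P(1/\tau_n)$ for all $(\mu,h)$.*

The length of the self-normalized interval of [10], multiplied by $\tau_n$, has a strictly positive limit in law. That interval can therefore be shortened by any prescribed factor, while validity is kept on all the domains $\mathcal D(Y)$.

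REMARK 5. The source of the gain is simple. Splitting the region into $N$ cells multiplies the error of each mean by $N^{1-1/\alpha}$. A correctly centered median of the cell means then divides it by $N^{1/2}$. Pooling of this kind is familiar from cube root problems [3]. Here the centering depends on the unknown index and skewness, and (6) learns it from the data.

5.2. *Long memory.* Let $d=1$ and $K=[0,1)$. For a centered $\alpha$-stable Lévy process $L$ with $1<\alpha<2$, and for $0<\kappa<1-1/\alpha$, the linear fractional stable motion is

$$Z(t)=\int_{\mathbb R}[(t-x)_+^\kappa-(-x)_+^\kappa]\,dL(x).\tag{9}$$

Let $G$ be the generalized Gaussian process with covariance $|t-s|^{-D}$, where $0<mD<1$. The Hermite process of order $m$ [18] is the integrated Wick power

$$Z(t)=\int_0^t:\!G(s)^m\!:ds.\tag{10}$$

THEOREM 5. *For (9), and for (10) with $m\ge2$, $w_p=0$ for every $p$.*

The same intervals (7) thus beat the sample mean by an arbitrary factor on these domains of attraction. For $m=1$ the gain is the bounded factor of Remark 1. For $m=2$ the essential fact is due to Tudor and Viens [19], who showed that the fluctuations of the quadratic variation reproduce $Z(1)$. Our proof uses cubic variations at several scales to reach all orders.

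## APPENDIX A

Throughout, $\xi_z=Y(z+B)$, and $C$ denotes a finite constant that may change from line to line.

PROOF OF THEOREM 1. For Gaussian white noise, $Y(K)$ is centered normal and independent of $\mathcal F_K$. Hence $\mathbb P[|Y(K)+V|\le x]\le\mathbb P[|Y(K)|\le x]$, and $w_p=v_p$.

Conversely, suppose that $w_p=v_p$ for all $p$ and $K$. Comparing quantiles shows that $|T|$ is stochastically at least as large as $|Y(K)|$, for every equivariant error $T$. Take $T=Y(K)+\varepsilon V$ with $V$ bounded. Then
$$\mathbb E[T^2\wedge M-Y(K)^2\wedge M]\ge0\qquad\text{for all }M>0.$$
The integrand is dominated by the integrable variable $|2\varepsilon VY(K)+\varepsilon^2V^2|$. Let $M\to\infty$, and then let $\varepsilon\to0$ from both sides. This gives

$$\mathbb E[VY(K)]=0\quad\text{for all }K\text{ and all bounded }\mathcal F_K\text{-measurable }V.\tag{11}$$

Let $\Gamma\subset\mathbb Z^d$ be finite, let $z\notin\Gamma$, and let $f$ be bounded and continuous. Take a lattice cube $K_l$ of side $l$ disjoint from $z+B$. Put
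$$K=K_l\cup(\Gamma+B),\qquad K'=K\cup(z+B),\qquad V=f\big((\xi_j-Y(K_l))_{j\in\Gamma}\big).$$
Then $V$ is measurable for both $\mathcal F_K$ and $\mathcal F_{K'}$, and $|K'|Y(K')-|K|Y(K)=\xi_z$. So (11) gives $\mathbb E[\xi_zV]=0$. Since $Y(K_l)\overset P\to0$ as $l\to\infty$, we conclude that

$$\mathbb E[\xi_z\mid\xi_j,\ j\ne z]=0.\tag{12}$$

We next show that $\gamma\le d/2$. In the following sums $z$ runs over $nB\cap\mathbb Z^d$. By (12), every subsum of $\sum\xi_z$ is a conditional expectation of the full sum. Hence, for all signs $\varepsilon_z$,
$$\mathbb E\Big|\sum\varepsilon_z\xi_z\Big|\le2\,\mathbb E\Big|\sum\xi_z\Big|=2n^{d-\gamma}\mathbb E|\xi_0|.$$
Averaging over the signs and applying Khintchine's inequality gives
$$\mathbb E\Big(n^{-d}\sum\xi_z^2\Big)^{1/2}\le Cn^{d/2-\gamma}.$$
By the ergodic theorem, $n^{-d}\sum\xi_z^2\to\mathbb E\xi_0^2\in(0,\infty]$. Fatou's lemma now shows that $\gamma\le d/2$, and that $\mathbb E\xi_0^2<\infty$ if $\gamma=d/2$.

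For the reverse inequality, let $M_n=Y(nB)$. By (11), $\mathbb E[M_n\tanh(\xi_0-M_n)]=0$. Together with (12), this yields
$$n^{-d}\,\mathbb E[\xi_0\tanh\xi_0]=\mathbb E\big[M_n\{\tanh\xi_0-\tanh(\xi_0-M_n)\}\big].$$
The integrand on the right is nonnegative. On $\{|\xi_0|\le a,\ |M_n|\le1\}$ it is at least $c_aM_n^2$, with $c_a>0$. Choose $\delta,a>0$ with $\mathbb P[|\xi_0|>\delta]>\mathbb P[|\xi_0|>a]$. Since $M_n\overset{\mathcal L}{=}n^{-\gamma}\xi_0$, the event
$$\{\delta n^{-\gamma}<|M_n|\le1,\ |\xi_0|\le a\}$$
has probability bounded away from zero for large $n$. Thus $n^{-2\gamma}\le Cn^{-d}$. It follows that $\gamma=d/2$ and $\sigma^2=\mathbb E\xi_0^2<\infty$.

Finally, let $\phi=\sum_ja_j1_{A_j}$ for figures $A_j$. If $n$ clears all their denominators, self-similarity gives
$$\sum_ja_j|A_j|Y(A_j)\overset{\mathcal L}{=}n^{-d/2}\sum_{z\in\mathbb Z^d}\phi(z/n)\xi_z.$$
By (12), the summands on the right are martingale differences in any order. Their maximum tends to zero in $L^2$, because the $\xi_z$ are identically distributed and square integrable. Their sum of squares tends to $\sigma^2\int\phi^2$ in probability. These are the hypotheses of the martingale central limit theorem [11], so the right side converges to $N(0,\sigma^2\int\phi^2)$. The left side does not depend on $n$, so it has this law. Hence $Y$ is Gaussian white noise. $\square$

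PROOF OF THEOREM 2. For a box $A$, the cubes $z+B$ with $z\in nA\cap\mathbb Z^d$ form a box $nA_n$, and the corners of $A_n$ tend to those of $A$. Jointly over boxes,
$$n^\gamma(\bar X(nA)-\mu)=n^\gamma Y(nA_n)\overset{\mathcal L}{=}Y(A_n)\overset P\longrightarrow Y(A).$$
Additivity extends this to figures, which proves (2).

Put $M_n=Y(nK)$ and $\Delta_n=(\xi_z-M_n)_{z\in nK\cap\mathbb Z^d}$. After conditioning on any auxiliary randomization, we may write $\hat\mu_n=f(\Delta_n,M_n+\mu)$. On $\{|M_n|\le\delta\}$, the substitution $y=M_n+\mu$ gives
$$\int_0^11\{n^\gamma|\hat\mu_n-\mu|\le x\}\,d\mu\le\int_{-\delta}^{1+\delta}1\{n^\gamma|M_n+f(\Delta_n,y)-y|\le x\}\,dy.$$
The pair $n^\gamma(M_n,\Delta_n)$ is distributed as $Y(K)$ together with the contrasts over $\mathcal C_n$. So, for fixed $y$, the variable $n^\gamma(M_n+f(\Delta_n,y)-y)$ has the law of an equivariant error. The integral in (3) is therefore at most
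$$(1+2\delta)Q(x)+\mathbb P[|M_n|>\delta].$$
Letting $n\to\infty$ and then $\delta\to0$ proves (3).

If the interval covers $\mu$, then either $\tau_n|\hat\mu_n-\mu|\le x$ or $\tau_nR_n>x$. Hence (4) follows from (3) and Fatou's lemma. Under the final hypothesis, $x<w_{p'}$ for some $p'>p$, and so $Q(x)\le1-p'<1-p$. $\square$

The proof of Theorem 3 uses two lemmas. The first takes the place of a mixing condition.

LEMMA 1. *For figures $A_1,\dots,A_l\subset K$, the empirical distribution of the vectors*
$$\big(\tau_b\{y_{n,z}(A_j)-\bar X(nK)\}\big)_{j\le l},\qquad z\in\Lambda_n,$$
*converges weakly, in probability, to the law of $(Y(A_j))_{j\le l}$.*

Proof. Regular variation with positive index gives $\tau_b/\tau_n\to0$. Hence $\tau_b(\bar X(nK)-\mu)\overset P\to0$, and we may replace $\bar X(nK)$ by $\mu$. Let $f$ be bounded and continuous. Write $f_{n,z}$ for its value at the vector indexed by $z$, and put $f_z=f((Y(z+A_j))_j)$.

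Partition $\mathbb Z^d$ into cubes of $L^d$ indices, with $L$ fixed. The set $\Lambda_n$ has asymptotically $(n/b)^d|K|$ elements. All but $O((n/b)^{d-1})$ of them lie in cubes of the partition that are contained in $\Lambda_n$.

By stationarity, the average of $f_{n,z}$ has the same law on each such cube. By (2), this law converges to that of the average of $f_z$ over $\{0,\dots,L-1\}^d$. The triangle inequality now gives
$$\limsup_n\mathbb E\Big|\frac1{\#\Lambda_n}\sum_{z\in\Lambda_n}f_{n,z}-\mathbb Ef_0\Big|\le\mathbb E\Big|L^{-d}\sum_{z\in\{0,\dots,L-1\}^d}f_z-\mathbb Ef_0\Big|.$$
The right side tends to zero as $L\to\infty$, by ergodicity of $Y$. Apply this to a countable convergence-determining family of functions $f$. $\square$

LEMMA 2. *Let $\sigma_J=J^\gamma\mathbb E|\xi_0|$.*

(a) *$s_J[Y]>0$ almost surely for $J\ge2$, and $s_J[Y]/\sigma_J\overset P\to1$ as $J\to\infty$.*

(b) *Every equivariant error is a limit in probability of variables $t_k[Y]$.*

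Proof. The vector $(Y(A))_{A\in\mathcal C_J}$ has the law of $J^\gamma(\xi_z)_{z\in JK\cap\mathbb Z^d}$. Positivity follows from Definition 1(iv). The average of these $\xi_z$ is $Y(JK)$, which tends to zero in probability. The average of the $|\xi_z|$ tends to $\mathbb E|\xi_0|>0$. This proves (a).

For (b), let $\Delta^J=(Y(A)-Y(K))_{A\in\mathcal C_J}$. Along $J=j!$, the $\sigma$-fields of $\Delta^J$ increase to $\mathcal F_K$, up to null sets. It therefore suffices to approximate $Y(K)+g_0(\Delta^{J_0})$, where $J_0$ is fixed and $g_0$ is bounded and continuous.

Let $J$ be a multiple of $J_0$. Let $\pi$ be the linear averaging map with $\pi\Delta^J=\Delta^{J_0}$, and put $g_J(u)=\sigma_J^{-1}g_0(\sigma_J\pi u)$. By (a), as $J\to\infty$,
$$s_J[Y]\,g_J\!\left(\frac{\Delta^J}{s_J[Y]}\right)=\frac{s_J[Y]}{\sigma_J}\,g_0\!\left(\frac{\sigma_J}{s_J[Y]}\Delta^{J_0}\right)\overset P\longrightarrow g_0(\Delta^{J_0}).$$
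For fixed $J$, the argument of $g_J$ lies in a compact set. On that set $g_J$ is a uniform limit of polynomials with rational coefficients, and (b) follows. $\square$

PROOF OF THEOREM 3. Fix $q$. Write $T_k=t_k[Y]$ and $S=s_q[Y]$, let $F_k$ be the law of $|T_k|/S$, and put $\rho_k=\rho(F_k)<\infty$.

By equivariance, each root is the function $|t_k|/s_q$ evaluated at a vector from Lemma 1. This function is almost surely continuous under the limit law, by Lemma 2(a). Hence $L_{n,k}\to F_k$ weakly in probability. Weak convergence implies almost everywhere convergence of quantile functions, and these are eventually bounded on $[1-p,1-p/2]$. Therefore $\rho(L_{n,k})\overset P\to\rho_k$ for each $k$.

Condition on $U=u$. Outside a countable set of values $u$, the numbers $\rho_k+ukq^{-d}$ are distinct. Let $k^*$ be their minimizer and $c$ their minimum. Comparison with $k=1$ in (6) shows that $\hat k\le1+q^d\rho(L_{n,1})$. So, with probability tending to one, only a fixed finite set of indices competes. It follows that $\mathbb P[\hat k=k^*]\to1$ and $\hat c\overset P\to c$. By (2) and equivariance,

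$$\big(\tau_n(t_{\hat k}[y_n]-\mu),\ \tau_nR_{n,q}\big)\overset{\mathcal L}{\Longrightarrow}(T_{k^*},\ cS).\tag{13}$$

Since $c>\rho_{k^*}\ge F_{k^*}^{-1}(1-p)$, the portmanteau theorem gives
$$\liminf_n\mathbb P[\mu\in I_{n,q}\mid U=u]\ge\mathbb P[|T_{k^*}|<cS]\ge1-p.$$
Integrating over $u$ proves (i).

For (ii), choose $w_p<x_1<x_2<x_3<x$. Some equivariant error satisfies $\mathbb P[|T|\le x_1]>1-p$. By Lemma 2(b), there is a $k$, not depending on $q$, with $\mathbb P[|T_k|\le x_2]>1-p$. By Lemma 2(a), for all large $q$,
$$\mathbb P[|T_k|/S\le x_3/\sigma_q]>1-p+p/q.$$
For such $q$ we have $\rho_k\le x_3/\sigma_q$. Hence, whatever the value of $u$,
$$cS\le(x_3+2kq^{-d}\sigma_q)\,\frac S{\sigma_q}.$$
Because $\gamma<d$, the right side tends to $x_3$ in probability as $q\to\infty$. By (13), $\limsup_n\mathbb P[\tau_nR_{n,q}>x]\le\mathbb P[cS\ge x]$, and (8) follows. $\square$

PROOF OF THEOREM 4. (i) Define
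$$\Psi_n(u)=\int(e^{iuv}-1-iuv)\big(1+h(n^{d/\alpha}v)\big)\,\nu(dv),$$
and let $\Psi$ be the same integral with $h=0$. By dominated convergence, $\Psi_n\to\Psi$ pointwise. Also $\Psi_n(0)=0$ and $|\Psi_n'(u)|\le C|u|^{\alpha-1}$, so

$$|\Psi_n(u)-\Psi_n(u')|\le C|u-u'|(|u|+|u'|)^{\alpha-1}.\tag{14}$$

Let $\phi$ be a linear combination of indicators of figures. Put
$$f_n(x)=\int\phi(t/n)\psi(t-x)\,\mathbb N(dt),\qquad W(x)=\int\psi(t-x)\,\mathbb N(dt).$$
The field $W$ is stationary and ergodic. Conditionally on $\mathbb N$,

$$\mathbb E\Big[\exp\Big\{in^{-d/\alpha}\int\phi(t/n)(X(t)-\mu)\,\mathbb N(dt)\Big\}\Big|\,\mathbb N\Big]=\exp\Big\{n^{-d}\int\Psi_n(f_n(x))\,dx\Big\}.\tag{15}$$

The von Bahr–Esseen inequality, applied to the compensated integral, gives
$$\mathbb E\Big|\int g\,d\mathbb N\Big|^\alpha\le C(\|g\|_\alpha^\alpha+\|g\|_1^\alpha).$$
In particular $\mathbb E|W(0)|^\alpha<\infty$. Let $e_n(s)=\|\phi(\cdot+s/n)-\phi\|_\alpha$, which is bounded and tends to zero for each $s$. The same inequality, followed by Minkowski's inequality, yields
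$$n^{-d}\int\mathbb E|f_n(x)-\phi(x/n)W(x)|^\alpha dx\le C\int|\psi|^\alpha e_n^\alpha+C\Big(\int|\psi|e_n\Big)^\alpha\to0.$$

By (14) and Hölder's inequality, we may thus replace $f_n(x)$ by $\phi(x/n)W(x)$ in the exponent of (15), with an error that tends to zero in $L^1$. Replacing $\Psi_n$ by $\Psi$ then costs at most
$$\int\mathbb E|(\Psi_n-\Psi)(\phi(y)W(0))|\,dy$$
in $L^1$, which tends to zero by dominated convergence. The ergodic theorem, applied on each level set of $\phi$, now shows that the exponent converges in probability to
$$\int\mathbb E\Psi(\phi(y)W(0))\,dy.$$

This is the exponent of a centered $\alpha$-stable random measure $Z$. It is nondegenerate because $\mathbb E|W(0)|^\alpha>0$. Take expectations in (15), and use $\mathbb N(nA)/n^d\overset P\to r|A|$. We obtain (2) with $Y(A)=Z(A)/(r|A|)$.

(ii) Let $a$ be the median of $\xi_0$. Then
$$T_J=\operatorname{median}\{Y(A):A\in\mathcal C_J\}-J^\gamma a$$
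is an equivariant error. The $J^d|K|$ variables $J^{-\gamma}Y(A)$ are independent copies of $\xi_0$, which has a positive continuous density. So $T_J=O_P(J^{\gamma-d/2})$. Since $\gamma=d(1-1/\alpha)<d/2$, we get $Q(x)=1$ for every $x>0$. The rest follows from Theorem 3.

(iii) Changing the signs of both $\psi$ and $\mathbb M$ if necessary, assume $c_+>0$. We use functions $h$ supported in $[1,\infty)$, paired with the mean
$$\mu(h)=\Big(\int\psi\Big)\int vh(v)\,\nu(dv).$$
The field with parameters $(\mu(h),h)$ arises from the field with parameters $(0,0)$ by adding independent, uncompensated jumps with intensity $dx\,h(v)\nu(dv)$. Denote its law by $\mathbb P^h$. The sample in $nK$ is the same function of $\mathbb N$ and the jumps for all these $h$. It involves only jumps located in a cube of volume $V_n=C_0n^d$.

Suppose that $h$ vanishes on $[y,2y]$, and let $h'=h+\eta1_{[y,2y]}$. Put $\lambda=V_n\nu([y,2y])$. Direct integration gives

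$$\tau_n|\mu(h')-\mu(h)|=c_1\eta\lambda^{1-1/\alpha},\tag{16}$$

where $c_1>0$ is constant. The expected number of added jumps in the cube is $\eta\lambda$. The likelihood ratio of the two jump processes on the cube has second moment $e^{\eta^2\lambda}$. Hence, for every event $E$ determined by the sample,

$$|\mathbb P^{h'}[E]-\mathbb P^h[E]|\le\eta\lambda,\qquad\mathbb P^{h'}[E]^2\le e^{\eta^2\lambda}\,\mathbb P^h[E].\tag{17}$$

Suppose that an estimator or an interval of the excluded kind exists. Let $\eta_j=1/j$ and $\delta_j=c_1\eta_j\lambda_j^{1-1/\alpha}$. For an estimator, choose $\lambda_j$ so that $\delta_j=1$. For an interval, take $\lambda_j=1$.

Starting from $h_0=0$, we choose $n_1<n_2<\cdots$ and set $h_j=h_{j-1}+\eta_j1_{[y_j,2y_j]}$, where $V_{n_j}\nu([y_j,2y_j])=\lambda_j$. Note that $y_j\to\infty$ as $n_j\to\infty$. Let $E_j$ be the following event at sample size $n=n_j$:

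- for an estimator, $\tau_n|\hat\mu_n-\mu(h_{j-1})|\le\delta_j/4$;
- for an interval, it contains $\mu(h_{j-1})$ and $\tau_nR_n\le\delta_j/4$.

Apply the hypothesis at $h_{j-1}$, followed by (17). For large $n_j$, this gives $\mathbb P^{h_j}[E_j]\ge1-1/j$ in the first case and $\mathbb P^{h_j}[E_j]\ge1-p-2/j$ in the second. We also take the $n_j$ so large that $y_1\ge1$, $y_{j+1}>2y_j$ and
$$V_{n_j}\nu([y_{j+1},\infty))\le\frac1j,\qquad\tau_{n_j}\Big|\int\psi\Big|\int_{y_{j+1}}^\infty v\,\nu(dv)\le\frac{\delta_j}4.$$

The limit $h=\lim h_j$ belongs to $\mathcal H$. The last two bounds and (16) give
$$\mathbb P^h[E_j]\ge\mathbb P^{h_j}[E_j]-1/j,\qquad\tau_{n_j}|\mu(h)-\mu(h_{j-1})|\ge3\delta_j/4.$$
For an estimator, $\tau_{n_j}|\hat\mu_{n_j}-\mu(h)|\ge1/2$ on $E_j$, and $\mathbb P^h[E_j]\to1$. An interval misses $\mu(h)$ on $E_j$, so its coverage along $n_j$ is at most $p+o(1)$, while $p<1-p$. Each conclusion contradicts the hypothesis at $(\mu(h),h)$. $\square$

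PROOF OF THEOREM 5. Consider (9) first. Integration by parts gives $Z=Z_1+Z_2$ on $[0,\infty)$, where
$$Z_1(t)=\kappa\int_0^t(t-x)^{\kappa-1}L(x)\,dx,\qquad Z_2(t)=\kappa\int_{-\infty}^0[(t-x)^{\kappa-1}-(-x)^{\kappa-1}]L(x)\,dx.$$
Fix $\beta\in(1/\alpha,1-\kappa)$. We work on a Borel set of full measure on which $|L(x)|=O(1+|x|^\beta)$ and $L$ is the limit of its compensated jumps. There $Z_2$ is continuous on $[0,\infty)$, real analytic on $(0,\infty)$, and $o(t)$ at infinity.

Suppose that two paths $L,L'$ in this set give the same contrasts on $[0,1)$. Then $Z(t)-Z'(t)=\theta t$ on $[0,1]$ for some $\theta$. So $Z_1-Z_1'$ is continuous on $[0,1]$ and smooth on $(0,1)$, and its fractional integral of order $1-\kappa$ is also smooth on $(0,1)$. That integral equals $\Gamma(1+\kappa)\int_0^t(L-L')\,dx$. Therefore $L$ and $L'$ have the same jumps in $(0,1)$, and so they agree on $[0,1)$.

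It follows that $Z_2-Z_2'=\theta t$ on $(0,1)$, and hence on $(0,\infty)$ by analyticity. The growth bound forces $\theta=0$. Thus the contrasts determine $Y(K)=Z(1)$, and they do so measurably by Lusin's separation theorem. So $T=0$ is an equivariant error.

Now consider (10), for which $\gamma=mD/2$. Let $g(u)=c\,u_+^{-(1+D)/2}$, normalized so that $\int g(u-x)g(v-x)\,dx=|u-v|^{-D}$. For a finite signed measure $\omega$ on $\mathbb R^k$ with compact support, write $I_k(\omega)$ for the Wiener–Itô integral with kernel $\int\prod_ig(u_i-x_i)\,\omega(du)$, when this kernel is square integrable. The isometry formula shows that the covariance of $I_k(\omega)$ with its shift by $j$ is

$$k!\,\omega(\mathbb R^k)^2|j|^{-kD}+O(|j|^{-kD-1}),\qquad|j|\to\infty.\tag{18}$$

Note that $\xi_0=I_m(\omega)$ for a measure $\omega$ of mass one, carried by the diagonal.

Let $f_1,f_2,f_3$ be compactly supported step functions on $[0,\infty)$ with integer breakpoints and zero integrals. Put $F=\prod_i\int f_i\,dZ$. This is a function of contrasts. The product formula for multiple integrals gives
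$$F-\mathbb EF=\sum_{k=1}^{3m}I_k(\omega_k),$$
where each $\omega_k$ has compact support and total mass

$$c_k=\iiint f_1(t_1)f_2(t_2)f_3(t_3)P_k(t)\,dt,\qquad P_k(t)=\sum_{\mathbf n}a_{\mathbf n}\prod_{i<j}|t_i-t_j|^{-Dn_{ij}}.\tag{19}$$

Here $a_{\mathbf n}>0$. The sum is over the contraction numbers $\mathbf n=(n_{12},n_{13},n_{23})$ with total $(3m-k)/2$ and at most $m$ contractions at each index. Each $t_i$ therefore carries total exponent at most $mD<1$, and $P_k$ is locally integrable by the generalized Hölder inequality. Since $g\ge0$, the interchanges of integration are justified by replacing $f_i$ with $|f_i|$.

We claim that the $f_i$ can be chosen with $c_m\ne0$. Otherwise, by homogeneity, $c_m$ would also vanish for all rational breakpoints. Letting the $f_i$ approximate derivatives of point masses would give $\partial_1\partial_2\partial_3P_m=0$ on $\{0<t_1<t_2<t_3\}$. Now let $t_2\downarrow t_1$ with $t_3$ fixed.

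- The term with $n_{12}=m$ is annihilated by $\partial_3$.
- The two terms with $n_{12}=m-1$ contribute multiples of $(t_2-t_1)^{-(m-1)D-2}$ to leading order. These have the same sign, and they are nonzero because $m\ge2$.
- All other terms are of smaller order.

So the derivative does not vanish, and the claim holds.

Replacing each $f_i(t)$ by $f_i(t/l)/l$ multiplies $c_k$ by $l^{-D(3m-k)/2}$. For $1\le k,l\le m$, these factors form a nonsingular generalized Vandermonde matrix. Hence some linear combination $F^*$ of the rescaled products has masses $c_k=0$ for $1\le k<m$ and $c_m=1$.

In $F^*-\mathbb EF^*-\xi_0$, every chaos component of order at most $m$ then has mass zero. By (18), the covariances of its shifts are $O(|j|^{-1-D}+|j|^{-(m+1)D})$. The average of $N$ consecutive shifts thus has variance
$$O(N^{-1}\log N+N^{-(m+1)D})=o(N^{-2\gamma}).$$

Let $V_N$ be the average of those shifts of $F^*-\mathbb EF^*$ by $j\ge0$ that depend only on $[0,N)$. There are $N-O(1)$ of them, and $V_N$ is $\mathcal F_{[0,N)}$-measurable. The variance bound gives $N^\gamma(Y([0,N))-V_N)\overset P\to0$. By self-similarity, these variables have the laws of equivariant errors on $[0,1)$. Hence $Q(x)=1$ for all $x>0$. $\square$

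## REFERENCES

[1] Adenstedt, R. K. (1974). On large-sample estimation for the mean of a stationary random sequence. *Ann. Statist.* **2** 1095–1107.

[2] Bai, S., Taqqu, M. S. and Zhang, T. (2016). A unified approach to self-normalized block sampling. *Stochastic Process. Appl.* **126** 2465–2493.

[3] Banerjee, M., Durot, C. and Sen, B. (2019). Divide and conquer in nonstandard problems and the super-efficiency phenomenon. *Ann. Statist.* **47** 720–757.

[4] Blanchet, J., Glynn, P. and Yang, W. (2026). Extending subsampling to sequential stopping. arXiv:2609.00717.

[5] Dahlhaus, R. (1995). Efficient location and regression estimation for long range dependent regression models. *Ann. Statist.* **23** 1029–1047.

[6] Jach, A., McElroy, T. and Politis, D. N. (2012). Subsampling inference for the mean of heavy-tailed long-memory time series. *J. Time Series Anal.* **33** 96–111.

[7] Kagan, A. M., Linnik, Yu. V. and Rao, C. R. (1965). On a characterization of the normal law based on a property of the sample average. *Sankhyā Ser. A* **27** 405–406.

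[8] Karr, A. F. (1986). Inference for stationary random fields given Poisson samples. *Adv. in Appl. Probab.* **18** 406–422.

[9] Léger, C. and Romano, J. P. (1990). Bootstrap choice of tuning parameters. *Ann. Inst. Statist. Math.* **42** 709–735.

[10] McElroy, T. and Politis, D. N. (2007). Stable marked point processes. *Ann. Statist.* **35** 393–419.

[11] McLeish, D. L. (1974). Dependent central limit theorems and invariance principles. *Ann. Probab.* **2** 620–628.

[12] Müller, U. K. (2011). Efficient tests under a weak convergence assumption. *Econometrica* **79** 395–435.

[13] Norros, I., Valkeila, E. and Virtamo, J. (1999). An elementary approach to a Girsanov formula and other analytical results on fractional Brownian motions. *Bernoulli* **5** 571–587.

[14] Peng, L. (2004). Empirical-likelihood-based confidence interval for the mean with a heavy-tailed distribution. *Ann. Statist.* **32** 1192–1214.

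[15] Pitman, E. J. G. (1939). The estimation of the location and scale parameters of a continuous population of any given form. *Biometrika* **30** 391–421.

[16] Politis, D. N., Romano, J. P. and Wolf, M. (1999). *Subsampling*. Springer, New York.

[17] Romano, J. P. and Wolf, M. (1999). Subsampling inference for the mean in the heavy-tailed case. *Metrika* **50** 55–69.

[18] Taqqu, M. S. (1979). Convergence of integrated processes of arbitrary Hermite rank. *Z. Wahrsch. Verw. Gebiete* **50** 53–83.

[19] Tudor, C. A. and Viens, F. G. (2009). Variations and estimators for self-similarity parameters via Malliavin calculus. *Ann. Probab.* **37** 2093–2134.
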